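\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Haus}{\operatorname{\mathsf{Haus}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Av}{\operatorname{Av}}

\title{Minimax ridge estimation: rates and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk, in Hausdorff distance, for estimating the
$d$-dimensional ridge of a density on $\R^D$. If the density has H\"older
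smoothness $s\ge3$ and its gradient is at most $\tau$ on the ridge, the risk
is of order $h_n^{s-1}+\tau h_n^{s-2}$, where
$h_n=(\log n/n)^{1/(2s+D)}$. This order is attained by the ridge of a kernel
estimator that uses neither $s$ nor $\tau$. For $s>3$ we also find the exact
asymptotic constant in front of $h_n^{s-2}$, locally at every density in the
model and for all $d$ and $D$. It is the value of a vector-valued optimal
recovery problem. The estimator that attains it is, with probability tending
to one, a manifold isotopic to the true ridge.

\medskip\noindent
\emph{AMS subject classifications.} Primary 62G05, 62G20; secondary 62C20.\\
\emph{Key words.} Ridges, minimax risk, exact constants, adaptation, optimal
recovery.
\end{abstract}

\section{Introduction}

Point clouds often gather around curves or sheets, and the ridges of the
underlying density describe this structure without a generative model.
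Genovese, Perone-Pacifico, Verdinelli and Wasserman (2014), hereafter GPVW,
proved that the ridge of a density on $\R^D$ with five bounded derivatives
can be estimated with Hausdorff error
\begin{equation}\label{eq:old}
O_P\bigl((\log n/n)^{2/(D+8)}\bigr).
\end{equation}
They left open the minimax rate, and they asked for an adaptive theory. In
this paper we find the rate, attain it adaptively, and then identify the
constant.

On a ridge, the gradient is orthogonal to certain eigenvectors of the
Hessian. An error in the gradient moves the ridge directly. An error in the
Hessian turns the eigenvectors, and this matters in proportion to the size of
the gradient. We therefore keep track of the \emph{slope} $\tau(p)$, the
largest norm of $\nabla p$ on the ridge $R(p)$. For densities with H\"older
smoothness $s$, put
\[
h_n=(\log n/n)^{1/(2s+D)},\qquad \psi_n=h_n^{s-2}.
\]
In informal terms, our results are as follows.
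\begin{itemize}
\item \emph{Stability} (Theorem~\ref{thm:stab}). If the gradient and the
Hessian are perturbed by $\varepsilon_1$ and $\varepsilon_2$, the ridge moves
by $O(\varepsilon_1+\tau(p)\varepsilon_2)$. The third derivatives of the
perturbation play no role.
\item \emph{Rate} (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For every
$s\ge3$, uniformly in $\tau\in[0,1]$,
\begin{equation}\label{eq:rate}
\inf_{\hat R}\ \sup_{p:\,\tau(p)\le\tau}\E_p\Haus(\hat R,R(p))
\asymp h_n^{s-1}+\tau h_n^{s-2}.
\end{equation}
One estimator attains this for all $\tau$ and all $s$ up to the order of its
kernel.
\item \emph{Exact constant} (Theorem~\ref{thm:sharp}). For every $s>3$ and
every open subset $\mathcal U$ of the model, including the model itself,
\begin{equation}\label{eq:exact}
\lim_{n\to\infty}\psi_n^{-1}\inf_{\hat R}\sup_{p\in\mathcal U}
\E_p\Haus(\hat R,R(p))=\sup_{p\in\mathcal U}\kappa(p),
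\end{equation}
where $\kappa(p)$, given in \eqref{eq:kappa}, depends on $p$ only through its
values and first three derivatives on the ridge.
\end{itemize}
Thus \eqref{eq:old} is the minimax rate for four derivatives. With the five
derivatives assumed by GPVW, the minimax rate is $(\log n/n)^{3/(D+10)}$. The
range $s\ge3$ is the whole range in which their geometric conditions, which
involve third derivatives, make sense. We replace those conditions by a
weaker rank condition.

\emph{Related work.}
The definition of a ridge follows Ozertem and Erdogmus (2011) and GPVW.
Distribution theory and confidence sets are developed by Chen, Genovese and
Wasserman (2015), Qiao and Polonik (2016) and Qiao (2023). The rank condition
appears in Qiao and Polonik (2025). Qiao (2026) obtains the Hessian rate for
a dynamical variant of the ridge under four derivatives. Closest to our upper
bounds is Li and Ghosal (2020). For regression functions on the plane with
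known $s\ge4$ they obtain the rate $h_n^{s-2}$, and they note the improvement
to $h_n^{s-1}$ when the gradient vanishes on the ridge. So the two exponents
in \eqref{eq:rate} are already known as upper bounds in that setting. We know
of no earlier minimax lower bound for the ridge of a H\"older density, and of
no exact constant. For level sets, see Singh, Scott and Nowak (2009).

GPVW also use the ridge as a surrogate for a hidden manifold. Recovery of
that manifold under Gaussian noise is studied by Li and Yao (2026) and in the
preprint arXiv:2612.35270, which contains a minimax theorem for it. Our
target is the ridge itself.

Exact constants for sup-norm loss go back to Korostelev (1993). Donoho (1994)
connected them with optimal recovery, and Korostelev and Nussbaum (1999)
treated densities. We use their scheme of many independent local tests. Two
features of ridges call for more. Only errors near an unknown
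$d$-dimensional set matter, and the local displacement is a vector. Because
of the second, we use a Chebyshev radius [Micchelli and Rivlin (1977)] in
place of the modulus of continuity, and a nonlinear estimator in place of an
optimal kernel. The bandwidth rule is that of Lepski (1991).

The letters $c,C,C_1,\ldots$ stand for positive constants that may change
from line to line. They may depend on the parameters of the model, but not on
$n$ or on the true density.

\section{Model and ridges}

We observe independent $X_1,\ldots,X_n$ with density $p$ on $\R^D$. Fix
$1\le d<D$ and put $k=D-d$. We write $|\cdot|$ for the Euclidean norm of a
vector or array, $\|\cdot\|$ for the operator norm, and $\sigma_k$ for the
$k$th largest singular value.

\subsection{Definition of ridges}

For a $C^2$ function $f$, let $g=\nabla f$ and $H=\nabla^2f$. Let
$\lambda_1\ge\cdots\ge\lambda_D$ be the eigenvalues of $H$, with orthonormal
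eigenvectors $v_1,\ldots,v_D$. Put
\[
\gamma=\min\{-\lambda_{d+1},\ \lambda_d-\lambda_{d+1}\},\qquad
L=\sum_{i>d}v_iv_i^T,\qquad G=Lg,
\]
the last two being defined where $\lambda_d>\lambda_{d+1}$. We add the
subscript $f$ when needed. Fix a compact window $\cK$ with nonempty interior
and a threshold $\beta>0$, and write $\|F\|_\cK=\sup_\cK|F|$.

\emph{Definition}: The \emph{ridge} and the \emph{slope} of $f$ are
\[
R(f)=\{x\in\cK:\gamma(x)\ge\beta,\ G(x)=0\},\qquad
\tau(f)=\max_{x\in R(f)}|g(x)|.
\]
The set $R(f)$ is compact. The window and the threshold take the place of a
step in GPVW, where the estimate is intersected with a neighborhood of the
true ridge.

\subsection{Assumptions}

For $s\ge3$ let $\ell=\lceil s\rceil-1$, $\alpha=s-\ell\in(0,1]$ and
\[
[f]_s=\sup_{x\ne y}\frac{|\nabla^\ell f(x)-\nabla^\ell f(y)|}{|x-y|^\alpha}.
\]
Let $A>0$ and $0<\eta<\beta/2$.

\emph{Assumption} (B0) \emph{smoothness.} The density $p$ is $C^3$ on $\R^D$
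and $[p]_s\le A$.

\emph{Assumption} (B1) \emph{transversality.} The ridge is nonempty, and
every $x\in\cK$ with $\gamma(x)\ge\beta-\eta$ and $|G(x)|\le\eta$ satisfies
\[
\gamma(x)>\beta+\eta,\qquad \dist(x,\cK^c)>\eta,\qquad
\sigma_k\bigl(L(x)G'(x)\bigr)>\eta .
\]
Here $G'$ is the Jacobian matrix of $G$.

The model $\cP=\cP(s,A,\eta)$ consists of the densities satisfying (B0) and
(B1). Condition (B1) is a uniform way of saying that $G'$ has full rank $k$
on the ridge and that the ridge has no boundary. Lemma~\ref{lem:regular}
shows that it follows from the assumptions of GPVW. An estimator is a
measurable map from samples to nonempty compact subsets of $\R^D$.

\section{Technical background}

\subsection{Distances and topology}

$B(x,r)$ is the closed ball, $F\oplus r=\{x:\dist(x,F)\le r\}$, and
$\Haus(F_1,F_2)$ is the least $r$ with $F_1\subset F_2\oplus r$ and
$F_2\subset F_1\oplus r$. The \emph{Chebyshev radius} $\rad F$ is the radius
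of the smallest ball containing $F$. By Helly's theorem, if $F\subset\R^D$
then $\rad F$ is the supremum of the radii of its subsets with at most $D+1$
points. Two sets are \emph{isotopic} if one is carried to the other by a
continuous family of homeomorphisms of $\R^D$ that starts at the identity.

The next lemma is a variant of the surjection theorem of Graves (1950).

\begin{lemma}\label{lem:zero}
Let $F:B(x,r)\to\R^k$ be $C^1$ with $\sigma_k(F')\ge a>0$, and let $\tilde F$
be continuous on the same ball. If $|F(x)|+\sup|\tilde F-F|\le ar/4$, then
$\tilde F$ has a zero in $B(x,r)$.
\end{lemma}

\begin{proof}
Approximating the pseudoinverse of $F'$ uniformly, we get a smooth matrix
field $W$ with $\|W\|\le2/a$ and $\|F'W-I\|\le1/2$. For $|v|\le ar/2$ solve
$y'=W(y)v$, $y(0)=x$. The solution stays in the ball up to time $1$, and
$\Phi(v)=y(1)$ is continuous in $v$. Also
$|F(\Phi(v))-F(x)-v|\le|v|/2\le ar/4$. So $v\mapsto v-\tilde F(\Phi(v))$ maps
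the ball $|v|\le ar/2$ into itself, and Brouwer's theorem gives a fixed
point.
\end{proof}

\subsection{H\"older classes}

Taylor's formula and the equivalence of norms on polynomials of degree at
most $\ell$ give, for $j\le\ell$ and $r>0$,
\begin{equation}\label{eq:interp}
|\nabla^jf(x)|\le C\Bigl(r^{s-j}[f]_s+r^{-j-D}\int_{B(x,r)}|f|\Bigr).
\end{equation}
Hence under (B0) the density and its first three derivatives are bounded by
$C$. If $s>3$, the third derivatives are also equicontinuous, and uniform
convergence of densities satisfying (B0) implies uniform convergence of their
first three derivatives.

To preserve exact constants we need cutoffs that barely increase $[f]_s$.

\begin{lemma}\label{lem:cutoff}
Suppose that $|\nabla^jf(x)|\le M|x|^{s-j}$ for $|x|\ge r>0$ and $j\le\ell$.
Let $\chi$ be smooth, radial, $[0,1]$-valued and constant on $B(0,r)$, with
$|\nabla^j\chi(x)|\le\delta|x|^{-j}$ for $1\le j\le\ell+1$. Then
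$[\chi f]_s\le[f]_s+C\delta(M+[f]_s)$, where $C$ depends only on $s$ and $D$.
\end{lemma}

The proof is in the Appendix. For every $\delta>0$ there is such a $\chi$
that passes from $0$ to $1$, or from $1$ to $0$, on an annulus
$r\le|x|\le C_\delta r$. Take $\chi(x)=\chi_0(c\delta\log(|x|/r))$ with a
fixed smooth step $\chi_0$.

\subsection{Matrix theory}

By Weyl's inequality, $\gamma$ is a $2$-Lipschitz function of $H$. Where
$\lambda_d>\lambda_{d+1}$, the projector $L$ is a smooth function of $H$. Its
derivative in the symmetric direction $E$ is [Kato (1966), Chapter II]
\begin{equation}\label{eq:dL}
L'[E]=\sum_{i>d}\sum_{j\le d}\frac{v_i^TEv_j}{\lambda_i-\lambda_j}
\,(v_iv_j^T+v_jv_i^T).
\end{equation}
So $G'$ is a smooth function of the first three derivatives of $f$. We write
$J^+$ for the Moore--Penrose inverse of $J$.

\section{Properties of ridges}

\subsection{Differentials}

Differentiating $G=LG$ in a direction $v$ gives
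\begin{equation}\label{eq:LG}
(I-L)\,\partial_vG=(\partial_vL)\,G .
\end{equation}
Thus at $x\in R(f)$ the matrix $J(x)=G'(x)$ equals $L(x)G'(x)$. Under (B1)
its range is the range of $L(x)$. Near $x$ the ridge is then the zero set of
$k$ components of $G$ with independent gradients. So $R(f)$ is a compact
$C^1$ manifold of dimension $d$ without boundary, with tangent space
$\ker J(x)$, and $\Pi_x=J(x)^+J(x)$ projects onto its normal space.

For $x\in R(f)$ define a linear map from symmetric matrices to this normal
space by
\begin{equation}\label{eq:T}
T_xE=-J(x)^+L'[E]\,g
=J(x)^+\sum_{i>d}\sum_{j\le d}
\frac{(v_i^TEv_j)(v_j^Tg)}{\lambda_j-\lambda_i}\,v_i .
\end{equation}
The second form uses $Lg=0$. It shows that $L'[E]g$ lies in the range of $L$.
We will see that $T_xE$ is the displacement of the ridge caused by adding $E$
to the Hessian.

\begin{lemma}\label{lem:regular}
Let $f$ be $C^3$ with $R(f)\neq\emptyset$. Suppose that every $x\in R(f)$ is
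interior to $\cK$ and has $\gamma(x)>\beta$ and $\operatorname{rank}G'(x)=k$.
Then $f$ satisfies \textup{(B1)} for all small $\eta$. The rank condition
holds at $x\in R(f)$ if, for some $\beta_0>0$,
\begin{equation}\label{eq:A2}
\gamma(x)>\beta_0\quad\text{and}\quad
|(I-L)g(x)|\,\max_{i,j,l}|\partial_i\partial_j\partial_lf(x)|
<\frac{\beta_0^2}{2D^{3/2}} .
\end{equation}
\end{lemma}

Conditions (A1) and (A2) of GPVW require \eqref{eq:A2} near the set
$\{G=0,\lambda_{d+1}<0\}$. If that set lies in the interior of $\cK$ and
$\beta<\beta_0$, it equals $R(f)$, and the lemma applies.

\begin{proof}
If (B1) failed at points $x_i$ for a sequence $\eta_i\to0$, a limit point of
the $x_i$ would lie in $R(f)$ and violate one of the three hypotheses. For
the second claim, let $v$ be a unit vector in the range of $L(x)$ and let
$E=\partial_vH(x)$. Then
$|E|\le D^{3/2}\max|\partial_i\partial_j\partial_lf(x)|$ and $g=(I-L)g$. By
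\eqref{eq:dL},
\[
v^TG'v=v^THv+v^TL'[E]g\le-\beta_0+|E||g|/\beta_0\le-\beta_0/2 .
\]
So $G'$ has rank at least $k$, and by \eqref{eq:LG} exactly $k$.
\end{proof}

\subsection{Stability of ridges}

\begin{theorem}\label{thm:stab}
There are $c,C>0$ with the following properties. Let $p\in\cP$, let $q$ be
$C^2$, and put $\varepsilon_j=\|\nabla^j(q-p)\|_\cK$.

\textup{(1)} If $x\in\cK$, $\gamma_p(x)\ge\beta-\eta$ and $|G_p(x)|\le c$,
then $\dist(x,R(p))\le C|G_p(x)|$.

\textup{(2)} If $\varepsilon_1+\varepsilon_2\le c$, then $R(q)\ne\emptyset$
and $\Haus(R(q),R(p))\le C(\varepsilon_1+\tau(p)\varepsilon_2)$.

\textup{(3)} If moreover $q$ is $C^3$ and $\varepsilon_3\le c$, then $q$
satisfies \textup{(B1)} with $\eta/2$, and $R(q)$ is isotopic to $R(p)$.
\end{theorem}

\begin{proof}
Let $c_0\le\eta/2$ be a small constant, and let $x\in\cK$ have
$\gamma_p(x)\ge\beta-\eta$ and $|G_p(x)|\le c_0$. By (B1) and the bound on
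the derivatives of $p$, there is a constant $r>0$ such that
$B(x,r)\subset\cK$ and, on this ball,
\[
\gamma_p\ge\beta+\eta/2,\qquad |G_p|\le2c_0,\qquad \|L_p-L_p(x)\|\le1/4 .
\]
Let the columns of $V$ be an orthonormal basis of the range of $L_p(x)$, and
put $F=V^TG_p$. By (B1), $\sigma_k(V^TL_pG_p')\ge3\eta/4$ on the ball. By
\eqref{eq:LG}, $\|F'-V^TL_pG_p'\|\le Cc_0$. Choose $c_0$ so that
$\sigma_k(F')\ge\eta/2$. If $\varepsilon_2$ is small, then $\gamma_q\ge\beta$
and $\|L_q-L_p(x)\|\le1/2$ on the ball. Hence $V^T$ is injective on the range
of $L_q$, and every zero of $V^TG_q$ in the ball belongs to $R(q)$. This
includes the case $q=p$.

(1) Apply Lemma~\ref{lem:zero} with $\tilde F=F$ and radius
$8|G_p(x)|/\eta$, which is at most $r$ when $c$ is small.

(2) At any $y\in\cK$ with $\gamma_p(y)\ge\beta-\eta$ we have
$G_q-G_p=L_q(g_q-g_p)+(L_q-L_p)g_p$. Since $g_p$ is Lipschitz,
\begin{equation}\label{eq:Gdiff}
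|G_q(y)-G_p(y)|\le\varepsilon_1+C\varepsilon_2|g_p(y)|
\le C\bigl(\varepsilon_1+\tau(p)\varepsilon_2
+\varepsilon_2\dist(y,R(p))\bigr).
\end{equation}
Let $y\in R(q)$. Then $\gamma_p(y)\ge\beta-\eta$ and
$|G_p(y)|\le C(\varepsilon_1+\varepsilon_2)$. Combining (1) with
\eqref{eq:Gdiff} and absorbing the last term gives
$\dist(y,R(p))\le C(\varepsilon_1+\tau(p)\varepsilon_2)$. Conversely, let
$x\in R(p)$ and $r'=C_1(\varepsilon_1+\tau(p)\varepsilon_2)$. For $C_1$ large
and then $c$ small, $r'\le r$ and the right side of \eqref{eq:Gdiff} is at
most $\eta r'/8$ on $B(x,r')$. Lemma~\ref{lem:zero} with $\tilde F=V^TG_q$
gives a point of $R(q)$ in that ball.

(3) Let $q_t=p+t(q-p)$, $0\le t\le1$. Where $\gamma_p\ge\beta/2$, the
quantities $\gamma$, $G$ and $LG'$ for $q_t$ differ from those for $p$ by at
most $C(\varepsilon_1+\varepsilon_2+\varepsilon_3)$. So every $q_t$ satisfies
(B1) with $\eta/2$. Fix $t$. After a $C^1$ change of coordinates, the compact
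manifold $R(q_t)$ is smooth and has a tubular neighborhood [Hirsch (1976),
Chapters 2 and 4]. For $t'$ near $t$, compactness shows that $R(q_{t'})$ lies
in a thin tube. The implicit function theorem shows that it is the graph of a
small section, and so it is isotopic to $R(q_t)$. The isotopy class is
therefore locally constant on $[0,1]$.
\end{proof}

We record three further consequences of (B1).

(a) If $p\in\cP$ and $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are small
enough, depending on $p$, then $q$ satisfies (B1) with the same $\eta$. This
follows by compactness, because the hypotheses in (B1) are closed conditions
and the conclusions are open. In particular, for $s>3$ the model $\cP$ is
open, in the sup norm, among the densities satisfying (B0).

(b) If $f$ satisfies (B1), then $R(zf)=R(f)$ for all constants $z$ in a
neighborhood of $1$ that depends only on $\beta$ and $\eta$.

(c) If $s>3$ and $p\in\cP$, then $R(p)$ is covered by $Cr^{-d}$ balls of
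radius $r$, for every $r\le1$. Indeed, $G'$ is equicontinuous near the ridge.
So if $y,y'\in R(p)$ lie in a ball of a fixed small radius about $x\in R(p)$,
then $G(y)=G(y')=0$ forces $|\Pi_x(y-y')|\le|y-y'|/2$. In that ball the ridge
is contained in a Lipschitz graph over $\ker J(x)$.

\subsection{Linear behavior}

In the next lemma $p,q,\tilde q$ may depend on $n$.

\begin{lemma}\label{lem:linear}
Let $s>3$ and $p\in\cP$. Let $q,\tilde q$ be $C^3$, with
$\|\nabla^j(q-p)\|_\cK+\|\nabla^j(\tilde q-p)\|_\cK\to0$ for $j=1,2,3$.
Suppose that $f=\tilde q-q$ satisfies $\|\nabla f\|_\cK=o(\psi_n)$ and
$\|\nabla^2f\|_\cK=O(\psi_n)$. For $x\in R(q)$ put $\nu(x)=T_x\nabla^2f(x)$,
where $T_x$ and $\Pi_x$ are computed from $q$.

\textup{(1)} Uniformly over $x\in R(q)$ and $y\in R(\tilde q)$ with
$|y-x|\le C\psi_n$, we have $\Pi_x(y-x)=\nu(x)+o(\psi_n)$.

\textup{(2)} If $\tilde q=p$, then
$\Haus\bigl(R(p),\{x+\nu(x):x\in R(q)\}\bigr)=o(\psi_n)$.
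\end{lemma}

\begin{proof}
Let $x\in R(q)$ and $J=G_q'(x)$. By Theorem~\ref{thm:stab}(3), $J$ has rank
$k$ and $\|J^+\|\le2/\eta$. Expanding $L(H_q+\nabla^2f)(g_q+\nabla f)$ gives
\[
G_{\tilde q}(x)=L'[\nabla^2f(x)]\,g_q(x)+o(\psi_n)=-J\nu(x)+o(\psi_n).
\]
By equicontinuity of $\nabla^3p$, we have $G_{\tilde q}'=J+o(1)$ on
$B(x,C\psi_n)$. Hence
\begin{equation}\label{eq:expand}
G_{\tilde q}(x+u)=J\,(u-\nu(x))+o(\psi_n),\qquad |u|\le C\psi_n .
\end{equation}
Multiplying by $J^+$ proves (1). For (2), take $u=\nu(x)$ in
\eqref{eq:expand}. Theorem~\ref{thm:stab}(1) then gives
$\dist(x+\nu(x),R(p))=o(\psi_n)$. Conversely, let $y\in R(p)$ and let $x$ be
a nearest point of $R(q)$. Then $|y-x|\le C\psi_n$ by
Theorem~\ref{thm:stab}(2), and $y-x$ is normal to $R(q)$ at $x$. So (1) gives
$y=x+\nu(x)+o(\psi_n)$.
\end{proof}

\section{Ridges of adaptive density estimators}\label{sec:upper}

Fix an integer $\bar s\ge3$. Let $K$ be a smooth kernel, supported in the
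unit ball, with integral $1$ and vanishing moments of orders
$1,\ldots,\bar s$. Put $\hat p_h(x)=(nh^D)^{-1}\sum_iK((x-X_i)/h)$. Let
$\mathcal H$ be the set of powers of $2$ in $[(\log n/n)^{1/D},1]$, and let
\[
\hat\mu=1+\sup_{\cK\oplus1}|\hat p_{h_0}|,\quad h_0=n^{-1/(2D)},\qquad
e_j(h)=C_0\Bigl(\frac{\hat\mu\log n}{nh^{D+2j}}\Bigr)^{1/2}.
\]
Here $C_0$ is a large constant depending only on $K$, $\cK$ and $D$. Let
$\hat h$ be the largest $h\in\mathcal H$ such that
\[
\|\nabla^j(\hat p_h-\hat p_{h'})\|_\cK\le4e_j(h')
\quad\text{for all }h'\in\mathcal H,\ h'\le h,\text{ and }0\le j\le3 .
\]
Put $\hat p=\hat p_{\hat h}$ and $\hat R=R(\hat p)$. If this set is empty,
let $\hat R$ be a fixed point of $\cK$. The construction does not use $s$,
$A$, $\eta$ or the slope.

\begin{theorem}\label{thm:upper}
Let $3\le s\le\bar s$. For all $p\in\cP(s,A,\eta)$ and all large $n$, not
depending on $p$,
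\[
\E_p\Haus(\hat R,R(p))\le C\bigl(h_n^{s-1}+\tau(p)\,h_n^{s-2}\bigr).
\]
If $s>3$, then $\hat R$ is isotopic to $R(p)$ with probability at least
$1-Cn^{-2}$.
\end{theorem}

\begin{proof}
Let $\mu=\max\{1,\sup_{\cK\oplus1}p\}$. For $x\in\cK$, each coordinate of
$\nabla^j\hat p_h(x)$ is an average of independent terms bounded by
$Ch^{-D-j}$, with variance at most $C\mu h^{-D-2j}$. Its Lipschitz constant
in $x$ is at most a power of $n$. Apply Bernstein's inequality on a grid of
polynomial size, and do the same for $\hat p_{h_0}$ on $\cK\oplus1$, where
the bias tends to $0$. With probability at least $1-Cn^{-2}$ we get
$\mu\le\hat\mu\le C$ and
\[
\|\nabla^j(\hat p_h-\E\hat p_h)\|_\cK\le e_j(h),
\qquad h\in\mathcal H,\ 0\le j\le3 .
\]
Work on this event. Taylor's formula gives
$\|\nabla^j(\E\hat p_h-p)\|_\cK\le Ch^{s-j}$; for $s=j=3$ this is just the
bound on $\nabla^3p$. So there is $h_*\in\mathcal H$, $h_*\asymp h_n$, such
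that $\|\nabla^j(\hat p_h-p)\|_\cK\le2e_j(h)$ for all $h\le h_*$ in
$\mathcal H$ and $j\le3$. Since $e_j$ is decreasing, $\hat h\ge h_*$.
Comparing $\hat p$ with $\hat p_{h_*}$ yields
\begin{equation}\label{eq:pilot}
\|\nabla^j(\hat p-p)\|_\cK\le6e_j(h_*)\le Ch_n^{s-j},\qquad 0\le j\le3 .
\end{equation}
Now apply parts (2) and (3) of Theorem~\ref{thm:stab}. The exceptional event
adds at most $Cn^{-2}$ to the risk.
\end{proof}

\section{The minimax rate}

\begin{theorem}\label{thm:lower}
Let $s\ge3$. There are $A_0,\eta_0,c>0$, depending only on
$s,d,D,\cK,\beta$, such that for $A\ge A_0$, $\eta\le\eta_0$, all large $n$
and all $\tau\in[0,1]$,
\[
\inf_{\hat R}\ \sup_{p\in\cP(s,A,\eta),\ \tau(p)\le\tau}
\E_p\Haus(\hat R,R(p))\ge c\bigl(h_n^{s-1}+\tau h_n^{s-2}\bigr).
\]
\end{theorem}

Together with Theorem~\ref{thm:upper}, this proves \eqref{eq:rate}. Since
$\tau(p)\le C$ on $\cP$, the rate over the whole model is $\psi_n$. The proof
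uses a testing lemma, in the manner of Korostelev (1993), which is precise
enough to serve again in Section~\ref{sec:sharp}. In it, everything except
$I$, $c$ and $\epsilon$ may depend on $n$.

\begin{lemma}\label{lem:test}
Let $q$ be a density, and let $B_1,\ldots,B_N\subset\cK$ be disjoint sets on
which $q\ge c>0$, with $N\to\infty$. Let $f_{j,0},\ldots,f_{j,I}$ vanish off
$B_j$, with $\max_{j,i}\|f_{j,i}\|_\infty\to0$. For
$\theta\in\{1,\ldots,I\}^N$ put $q_\theta=q+\sum_jf_{j,\theta_j}$ and
$p_\theta=q_\theta/\int q_\theta$. Let $r>0$ and $\epsilon\in(0,1)$, and
suppose that:
\begin{enumerate}
\item[\textup{(i)}]
$n\int(f_{j,i}-f_{j,0})^2/(2q)\le(1-\epsilon)\log N$ for all $j$ and $i$.
\item[\textup{(ii)}] For each nonempty compact $F$ and each $j$ there is
$i\in\{1,\ldots,I\}$ such that $\Haus(F,R(p_\theta))\ge r$ whenever
$\theta_j=i$.
\end{enumerate}
Then $\inf_{\hat R}\max_\theta\PP_\theta(\Haus(\hat R,R(p_\theta))\ge r)\to1$.
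\end{lemma}

\begin{proof}
Consider a Poisson process with intensity $n'q_\theta$, where
$n'=(1+\epsilon/2)n$. Since $\int q_\theta\to1$ uniformly, it has at least
$n$ points with probability tending to one. In that case $n$ of its points,
chosen at random, form a sample from $p_\theta$. So it suffices to prove the
claim for randomized estimators in the Poisson experiment.

Give $\theta$ the uniform prior. The restrictions of the process to the $B_j$
are independent, and the law of the $j$th is $P_{j,\theta_j}$, where
$P_{j,i}$ has intensity $n'(q+f_{j,i})$. The posterior is therefore a product
$\prod_j\pi_j$ of independent random factors. By (ii), an error smaller than
$r$ requires each $\theta_j$ to avoid a value determined by $\hat R$. The
probability of this is at most
\begin{equation}\label{eq:prod}
\E\prod_j\bigl(1-\min_i\pi_j(i)\bigr)
=\prod_j\Bigl(1-\frac1I\int\min_{1\le i\le I}dP_{j,i}\Bigr).
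\end{equation}
Put $\Lambda=n'(q+f_{j,0})$ and $w=(f_{j,i}-f_{j,0})/(q+f_{j,0})$, so that
$w\to0$ uniformly. Under $P_{j,0}$, the log-likelihood ratio
$\log(dP_{j,i}/dP_{j,0})$ has mean
\[
\int(\log(1+w)-w)\Lambda=-(1+o(1))\int w^2\Lambda/2\ge-(1-\epsilon/2)\log N
\]
for large $n$, and variance $\int\log^2(1+w)\Lambda=O(\log N)$. By
Chebyshev's inequality, all $I$ ratios exceed $N^{-1+\epsilon/4}$ with
$P_{j,0}$-probability at least $1/2$. So \eqref{eq:prod} is at most
$\exp(-N^{\epsilon/4}/(2I))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{A density with zero slope.} Write $x=(y,z)\in\R^d\times\R^k$. Let $S$
be a smooth, compact, connected $d$-manifold in the interior of $\cK$ with a
flat piece, for instance the boundary of a suitable convex body in a
$(d+1)$-plane. After a rigid motion, $S$ agrees with $\{z=0\}$ near the
origin. Let $\varphi$ be smooth, with $\varphi(t)=1-t$ on $[0,1/4]$,
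$\varphi'<0$ on $[0,1)$ and $\varphi=0$ on $[1,\infty)$. For a small
$\delta>0$ put
\[
p_0(x)=\delta^{3/2}\varphi\bigl(\dist(x,S)^2/\delta^2\bigr),\qquad x\in\cK,
\]
and extend this to a smooth, compactly supported density by placing the
remaining mass outside $\cK$.

On $S$ the gradient vanishes, and the Hessian has eigenvalue $0$ with
multiplicity $d$ and $-a$ with multiplicity $k$, where
$a=2\delta^{-1/2}>\beta$. There $G'=H$ has rank $k$. At points of $\cK$ with
$\dist(x,S)\ge\delta$ the Hessian vanishes. Suppose that $x\in R(p_0)$ and
$0<\dist(x,S)<\delta$, and let $\bar x$ be the nearest point of $S$. Then
$g(x)$ is a nonzero multiple of $x-\bar x$. Both the range of $L(x)$ and the
tangent space of $S$ at $\bar x$ lie in the hyperplane $g(x)^\perp$. As
$k+d>D-1$, they share a unit vector $v$. The second derivative of
$\dist(\cdot,S)^2$ in the direction $v$ vanishes at $\bar x$, and so is
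$O(\delta)$ at $x$. Hence $\lambda_{d+1}(x)\ge v^TH(x)v\ge-C\delta^{1/2}$,
which contradicts $\gamma(x)\ge\beta$ for small $\delta$.

Thus $R(p_0)=S$ and $\tau(p_0)=0$. By Lemma~\ref{lem:regular},
$p_0\in\cP(s,A_0,\eta_0)$ for some $\eta_0$, with $A_0=[p_0]_s+1$. It
suffices to work in this class. On a small ball $U$ about the origin,
$p_0(y,z)=p_0(0)-a|z|^2/2$ is bounded away from zero.

\emph{The hypotheses.} Let $h=h_n$, and let $\tau=\tau_n\in[0,1]$ be any
sequence. Choose $N\asymp h^{-d}$ points $x_j=(y_j,0)$ in $\frac14U$ at
mutual distances at least $4h$. Let $\zeta(y,z)=\zeta_1(y)\zeta_2(z)$, where
the factors are smooth, $[0,1]$-valued, equal to $1$ near the origin and
supported in balls of radius $1/2$. Write $u=(x-x_j)/h$, and let $b>0$ be a
small constant. We use Lemma~\ref{lem:test} with $I=2$, $B_j=B(x_j,h)$ and
$f_{j,0}=f_{j,1}=0$. The other ingredients are
\begin{align*}
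\tau\le h:&\quad q=p_0,&
f_{j,2}&=abh^s\bigl(\zeta(u)u_{d+1}-\tfrac12bh^{s-2}\zeta(u)^2\bigr),\\
\tau>h:&\quad q=p_0+b\tau y_1\chi(x),&
f_{j,2}&=bh^s\zeta(u)\,u_1u_{d+1}.
\end{align*}
In the term $b\tau y_1\chi$, $y_1$ is the first coordinate of $y$, and $\chi$
is a smooth even function, supported in $U$ and equal to $1$ on $\frac12U$.

In both cases the first three derivatives and the seminorm $[\cdot]_s$ of
$q_\theta-p_0$ are at most $Cb$. For small $b$ and large $n$, (a), (b) and
Theorem~\ref{thm:stab} show that $p_\theta\in\cP(s,A_0,\eta_0)$ and that
$R(p_\theta)=R(q_\theta)$ is isotopic to $S$. The left side of (i) is at most
$Cb^2nh^{2s+D}=Cb^2\log n\le\frac12\log N$. We claim that
$\tau(p_\theta)\le\tau$ and that, for $r=c(h^{s-1}+\tau h^{s-2})$,
\begin{equation}\label{eq:sep}
x_j\in R(q_\theta)\ \text{ if }\theta_j=1,\qquad
\dist(x_j,R(q_\theta))\ge2r\ \text{ if }\theta_j=2 .
\end{equation}
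This implies (ii): take $i=1$ if $\dist(x_j,F)\ge r$, and $i=2$ otherwise.
The theorem then follows from Lemma~\ref{lem:test}.

\emph{The case $\tau\le h$.} Let $e$ be the first basis vector of $\R^k$. If
$\theta_j=2$, then on $B_j$
\[
q_\theta=p_0(0)-\frac a2\,\bigl|z-bh^{s-1}\zeta(u)\,e\bigr|^2 .
\]
Let $S_\theta$ be obtained from $S$ by replacing $\{z=0\}$, in each such
ball, by the graph $z=bh^{s-1}\zeta_1((y-y_j)/h)e$. On this graph
$\zeta_2=1$. So $\nabla q_\theta=0$ on $S_\theta$, and
$S_\theta\subset R(q_\theta)$. A compact $d$-manifold without boundary inside
a connected $d$-manifold is all of it. Hence $R(q_\theta)=S_\theta$, the
slope is $0$, and $\dist(x_j,S_\theta)=bh^{s-1}$ when $\theta_j=2$. This
gives \eqref{eq:sep}.

\emph{The case $\tau>h$.} Here $\|\nabla(q_\theta-p_0)\|_\cK\le Cb\tau$.
Since $\tau(p_0)=0$, Theorem~\ref{thm:stab}(2) places $R(q_\theta)$ within
$Cb\tau$ of $S$. So $\tau(p_\theta)\le Cb\tau\le\tau$. At $x_j$ the gradient
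of $q_\theta$ is $b\tau$ times the first basis vector of $\R^D$. If
$\theta_j=1$, the Hessian is $\operatorname{diag}(0_d,-aI_k)$, and
$x_j\in R(q_\theta)$. If $\theta_j=2$, the Hessian acquires the entry
$t=bh^{s-2}$ in positions $(1,d+1)$ and $(d+1,1)$. This turns the
eigenvectors in that coordinate plane by the angle $\frac12\arctan(2t/a)$. So
$|G_{q_\theta}(x_j)|\ge cb^2\tau h^{s-2}$. As $G_{q_\theta}$ is $C$-Lipschitz
on $U$, we get \eqref{eq:sep} again.
\end{proof}

\section{The exact constant}\label{sec:sharp}

In this section $s>3$, $h=h_n$ and $\psi=\psi_n$. Let $T$ be a linear map
from symmetric matrices to $\R^D$. Define
\begin{equation}\label{eq:omega}
\omega(T)=\sup\ \rad\{T\nabla^2w_i(0):1\le i\le I\}.
\end{equation}
The supremum is over all finite families $w_1,\ldots,w_I$ of functions on
$\R^D$ with $[w_i]_s\le1$ for which some function $w_0$ satisfies
$\|w_i-w_0\|_{L^2}\le1$ for all $i$. Thus $\omega(T)$ is the worst error in
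recovering $T\nabla^2w(0)$ from a version of $w$ with $L^2$ error at most
$1$. It depends only on $s$, $D$ and $T$. By \eqref{eq:interp} applied to
$w_i-w_j$, it is finite. It is homogeneous and subadditive in $T$, and
families $\{w,-w\}$ show that it is positive for $T\ne0$. So $\omega$ is a
norm.

Let $\Omega(T,\rho)$ be the same supremum under the constraints
$[w_i]_s\le A$ and $\|w_i-w_0\|_{L^2}\le\rho$. The substitution
$w\mapsto At^sw(\cdot/t)$, with $At^{s+D/2}=\rho$, gives
\[
\Omega(T,\rho)=A^{(D+4)/(2s+D)}\rho^{2(s-2)/(2s+D)}\,\omega(T).
\]
For $p\in\cP$ let $\rho(x)^2=2d\,p(x)/(2s+D)$. With $T_x$ from \eqref{eq:T},
put
\begin{equation}\label{eq:kappa}
\kappa(p)=\max_{x\in R(p)}\Omega(T_x,\rho(x))
=A^{\frac{D+4}{2s+D}}\max_{x\in R(p)}
\Bigl(\frac{2d\,p(x)}{2s+D}\Bigr)^{\frac{s-2}{2s+D}}\omega(T_x).
\end{equation}
On the ridge $p\ge c$, because
$0\le p(x+tv_D)\le p(x)-\beta t^2/2+C|t|^3$. Also $\|T_x\|\asymp|g(x)|$ by
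\eqref{eq:T}. Hence $\kappa(p)\asymp\tau(p)$, in agreement with
\eqref{eq:rate}.

\begin{theorem}[Exact constant]\label{thm:sharp}
Let $s>3$ and $A>0$.

\textup{(1)} There is an estimator $\hat R^\sharp$, depending only on
$s,A,d,\cK,\beta$, such that for every $\eta$, uniformly over
$p\in\cP(s,A,\eta)$,
\[
\E_p\Haus(\hat R^\sharp,R(p))\le(\kappa(p)+o(1))\,\psi_n .
\]
With probability at least $1-Cn^{-2}$, it is isotopic to $R(p)$.

\textup{(2)} For every $p_0\in\cP$ and every $\delta>0$,
\[
\liminf_{n\to\infty}\ \psi_n^{-1}\inf_{\hat R}\
\sup_{p\in\cP,\ \|p-p_0\|_\infty<\delta}\E_p\Haus(\hat R,R(p))
\ge\kappa(p_0).
\]
Consequently, \eqref{eq:exact} holds for every nonempty
$\mathcal U\subset\cP$ that is open in $\cP$ for the sup norm.
\end{theorem}

In codimension one the norm $\omega(T_x)$ reduces to a single universal
number,
\[
\omega_*=\sup\{\partial_1\partial_2w(0):[w]_s\le1,\ \|w\|_{L^2}\le1\}.
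\]

\begin{corollary}
If $d=D-1$, then
\[
\omega(T_x)=\frac{\omega_*}{\|G'(x)\|}
\Bigl(\sum_{j\le d}\frac{(v_j^Tg)^2}{(\lambda_j-\lambda_D)^2}\Bigr)^{1/2}.
\]
In particular, for filaments in the plane the minimax constant is
\[
\kappa(p)=\omega_*A^{3/(s+1)}\max_{x\in R(p)}
\Bigl(\frac{p(x)}{s+1}\Bigr)^{\frac{s-2}{2s+2}}
\frac{|g(x)|}{(\lambda_1(x)-\lambda_2(x))\,\|G'(x)\|}.
\]
\end{corollary}

\begin{proof}
The range of $T_x$ lies in a line, where the radius of a set is half its
diameter. The functions $(w_i-w_j)/2$ and the families $\{w,-w\}$ show that
$\omega(T_x)$ is the supremum of $|T_x\nabla^2w(0)|$ over $[w]_s\le1$,
$\|w\|_{L^2}\le1$. By \eqref{eq:T}, $|T_xE|=|v_D^TE\xi|/\|G'(x)\|$, where
$\xi=\sum_{j\le d}(v_j^Tg)v_j/(\lambda_j-\lambda_D)$ is orthogonal to $v_D$.
Both constraints on $w$ are invariant under orthogonal transformations.
\end{proof}

\subsection{The estimator}

We start from $\hat R=R(\hat p)$ of Section~\ref{sec:upper}, with
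$\bar s=\lceil s\rceil$, and move each of its points by an estimate of the
remaining displacement. If $R(\hat p)$ is empty, put $\hat R^\sharp=\hat R$.
Let $m=\lceil\log\log n\rceil$, and divide $\R^D$ into lattice cubes $Q$ of
side $h/m$. The \emph{block} $\cQ(x)$ consists of the $(2m^2+1)^D$ cubes that
form a large cube centered at the one containing $x$. Let $P_n$ be the
empirical measure and $|Q|$ the volume of $Q$.

\begin{enumerate}
\item For $x\in\hat R$, compute $\hat T_x$ from $\hat p$ by \eqref{eq:T}, and
put $\hat\rho(x)^2=\frac{2d}{2s+D}(\hat p(x)+m^{-1/2})$. Form the convex set
\[
\cF(x)=\Bigl\{f:[f]_s\le A,\ \
n\sum_{Q\in\cQ(x)}\frac{(P_n(Q)-\int_Qf)^2}{|Q|}
\le\hat\rho(x)^2\log n\Bigr\}.
\]
\item Let $\mathcal C(x)=\{\hat T_x\nabla^2(f-\hat p)(x):f\in\cF(x)\}$. If
this set is nonempty and contained in $B(0,m\psi)$, let $\hat\nu(x)$ be the
center of the smallest ball containing it. Otherwise let $\hat\nu(x)=0$.
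\item Let $b_n=\sqrt{h\psi}$, so that $m\psi\ll b_n\ll h$. Choose, by a fixed
measurable rule, a maximal $b_n$-separated subset $\{x_j\}$ of $\hat R$. Take
smooth $\phi_j\ge0$, supported in $B(x_j,2b_n)$, with
$|\nabla\phi_j|\le C/b_n$ and $\sum_j\phi_j=1$ on $\hat R$. Put
\[
\bar\nu=\sum_j\phi_j\,\hat\nu(x_j),\qquad
\hat R^\sharp=\{x+\bar\nu(x):x\in\hat R\}.
\]
\end{enumerate}

To analyze step 2 we rescale by $h$ about $x$. A \emph{block of order $m$} is
a cube made of $(2m^2+1)^D$ small cubes of side $1/m$, the central one
containing the origin. For such a block, $\Av_\cQ w$ equals the mean of $w$
on each small cube and vanishes outside the block. Define
\[
\Omega_m(T,\rho)=\sup_{\cQ}\ \sup_{y\in L^2}\
\rad\{T\nabla^2w(0):[w]_s\le A,\ \|\Av_\cQ w-y\|_{L^2}\le\rho\}.
\]

\begin{lemma}\label{lem:discrete}
If $m_n\to\infty$, $T_n\to T$ and $\rho_n\to\rho>0$, then
$\limsup_n\Omega_{m_n}(T_n,\rho_n)\le\Omega(T,\rho)$.
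\end{lemma}

The proof is a compactness argument, given in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
All estimates below are uniform over $\cP$. Let $\mathcal E_1$ be the event
\eqref{eq:pilot}. On it, $\Haus(\hat R,R(p))\le C\psi$ and $\hat R$ is
isotopic to $R(p)$. The field $\bar\nu$ has Lipschitz constant at most
$Cm\psi/b_n\to0$. So the maps $x\mapsto x+t\bar\nu(x)$, $0\le t\le1$, are
diffeomorphisms of $\R^D$, which proves the claim about isotopy.

\emph{Step 1: the true density is feasible.} Consider the blocks $\cQ(x)$
with $\dist(x,R(p))\le h/m$. They do not depend on the data, and by (c) their
number is at most $C(m/h)^d\le Cm^dn^{d/(2s+D)}$. For each of them let
$p_\cQ$ be the supremum of $p$ on the block, and put
\[
S_\cQ^2=n\sum_{Q\in\cQ}\frac{(P_n(Q)-\int_Qp)^2}{|Q|},\qquad
t_\cQ^2=\frac{2d}{2s+D}\Bigl(p_\cQ+\frac1{2\sqrt m}\Bigr)\log n .
\]
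Let $\mathcal E_2$ be the event that $S_\cQ\le t_\cQ$ for all these blocks.
Put $M=(2m^2+1)^D$. For a unit vector $a\in\R^M$, let
$e_a=\sum_Qa_Q1_Q/\sqrt{|Q|}$ and
$Z_a=n^{-1/2}\sum_i(e_a(X_i)-\E e_a(X_i))$. Then $S_\cQ=\sup_aZ_a$. So
$(1-1/m)S_\cQ$ is at most the maximum of $Z_a$ over a $(1/m)$-net of the
sphere with at most $(3m)^M$ points.

We have $\operatorname{Var}e_a(X_i)\le p_\cQ\le C$ and $|e_a|\le|Q|^{-1/2}$.
Also $t_\cQ/\sqrt{n|Q|}=o(1/m)$, since $n|Q|$ grows like a power of $n$. For
large $n$, Bernstein's inequality gives
\[
\PP\bigl(Z_a>(1-1/m)t_\cQ\bigr)
\le\exp\Bigl(-\frac{(1-1/m)^2t_\cQ^2}{2(p_\cQ+1/m)}\Bigr)
\le n^{-d/(2s+D)-c/\sqrt m}.
\]
Therefore $\PP(\mathcal E_2^c)\le Cm^d(3m)^Mn^{-c/\sqrt m}=o(1/m)$. On
$\mathcal E_1$, every $x\in\hat R$ is within $h/m$ of $R(p)$, and
$\hat p(x)=p_{\cQ(x)}+O(mh)$. Hence on $\mathcal E_1\cap\mathcal E_2$ we have
$p\in\cF(x)$ for all $x\in\hat R$.

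\emph{Step 2: the local error.} Work on $\mathcal E_1\cap\mathcal E_2$. For
$x\in\hat R$ let $\nu(x)=\hat T_x\nabla^2(p-\hat p)(x)$. Then
$\nu(x)\in\mathcal C(x)$ and $|\nu(x)|\le C\psi$. For $f\in\cF(x)$ put
$w(u)=h^{-s}f(x+hu)$. Then $[w]_s\le A$ and
$\nabla^2f(x)=\psi\nabla^2w(0)$. Since $nh^{2s+D}=\log n$, the constraint in
$\cF(x)$ reads $\|\Av_\cQ w-y\|_{L^2}\le\hat\rho(x)$, where $\cQ$ and $y$ are
the rescaled block and histogram. Thus
$\rad\mathcal C(x)\le\psi\,\Omega_m(\hat T_x,\hat\rho(x))$.

Let $x'$ be a nearest point of $R(p)$. The pseudoinverse is uniformly
continuous on bounded sets of matrices of rank $k$ with
$\sigma_k\ge\eta/2$. So \eqref{eq:pilot} gives $\hat T_x=T_{x'}+o(1)$, and
also $\hat\rho(x)=\rho(x')+o(1)$. The pairs $(T_{x'},\rho(x'))$ range over a
fixed compact set with $\rho\ge c$, on which $\Omega$ is continuous. By
Lemma~\ref{lem:discrete}, applied along subsequences,
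$\rad\mathcal C(x)\le(\kappa(p)+o(1))\psi$. In particular
$\mathcal C(x)\subset B(0,m\psi)$ for large $n$, and
\begin{equation}\label{eq:local}
|\hat\nu(x)-\nu(x)|\le(\kappa(p)+o(1))\psi .
\end{equation}

\emph{Step 3: the Hausdorff error.} If $x\in\hat R$ and $|x-x_j|\le2b_n$,
then $\hat T_{x_j}=\hat T_x+o(1)$. By \eqref{eq:pilot}, $\nabla^2(p-\hat p)$
changes by at most $Ch^{s-3}b_n=o(\psi)$ between the two points. Hence
$\nu(x_j)=\nu(x)+o(\psi)$, and by convexity \eqref{eq:local} holds with
$\bar\nu$ in place of $\hat\nu$. Lemma~\ref{lem:linear}(2) with $q=\hat p$
now gives $\Haus(\hat R^\sharp,R(p))\le(\kappa(p)+o(1))\psi$.

On $\mathcal E_1\setminus\mathcal E_2$ the error is at most $Cm\psi$, and on
$\mathcal E_1^c$ it is at most $C$. These events contribute $o(\psi)$ to the
expectation.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
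We may assume that $\kappa_0=\kappa(p_0)>0$. Let the maximum in
\eqref{eq:kappa} be attained at $x_0$, and fix $\epsilon\in(0,1)$.

\emph{Step 1: making room in the H\"older ball.} First mix $p_0$ with a small
multiple of a smooth density that is supported off $\cK$ and has seminorm
less than $A$. This gives a density $\tilde p$ with $[\tilde p]_s<A$, which
on $\cK$ is $p_0$ times a constant close to $1$. Let $P$ be the Taylor
polynomial of $\tilde p$ at $x_0$ of degree $\ell\ge3$. Then $[P]_s=0$ and
$|\nabla^j(\tilde p-P)(x)|\le CA|x-x_0|^{s-j}$ for $j\le\ell$. Replace
$\tilde p$ by $P+\chi(\tilde p-P)$, where $\chi$ is a cutoff as in
Lemma~\ref{lem:cutoff}, centered at $x_0$, equal to $0$ on $B(x_0,r_0)$ and
to $1$ off $B(x_0,C_2r_0)$. Fix $C_2$ so large that the seminorm remains
below $A$. Then take $r_0$ small and normalize. The result is nonnegative
because $\tilde p(x_0)>0$, and its derivatives at $x_0$ up to order three are
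those of $p_0$ times a constant close to $1$.

By (a) and (b), we obtain $p_1\in\cP$ with $\|p_1-p_0\|_\infty<\delta/2$ and
$[p_1]_s<A$, equal to a polynomial of degree at most $\ell$ on $B(x_0,r_0)$.
Moreover $x_0\in R(p_1)$, and the values $T$ and $\rho$ of $T_{x_0}$ and
$\rho(x_0)$ for $p_1$ satisfy $\Omega(T,\rho)>(1-\epsilon)\kappa_0$.

\emph{Step 2: the profiles.} Choose $w_0,\ldots,w_I$ admissible for
$\Omega(T,\rho)$, with radius greater than $(1-\epsilon)\kappa_0$. Projecting
in $L^2$, we may take $w_0$ in the convex hull of $w_1,\ldots,w_I$. By
Taylor's formula, each $w_i$ satisfies the growth condition of
Lemma~\ref{lem:cutoff} for $r=1$ and some $M$. Multiply all of them by
$(1-\epsilon)\chi$, where $\chi$ is now a sufficiently slow cutoff that
equals $1$ on the unit ball and has compact support. Keeping the same names,
we have compactly supported functions with
\[
[w_i]_s<A,\qquad\|w_i-w_0\|_{L^2}\le(1-\epsilon)\rho,\qquad
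r_*=\rad\{T\nabla^2w_i(0):i\ge1\}>(1-\epsilon)^2\kappa_0 .
\]

\emph{Step 3: the hypotheses.} Since $R(p_1)$ is a $C^1$ manifold of
dimension $d$, it contains $N\asymp(h\log^2n)^{-d}$ points $x_j$ in
$B(x_0,1/\log n)$ at mutual distances at least $h\log n$. Thus
$\log N\sim d\log n/(2s+D)$. We use Lemma~\ref{lem:test} with $q=p_1$,
$f_{j,i}(x)=h^sw_i((x-x_j)/h)$ and $B_j=B(x_j,Ch)$. Condition (i) holds for
large $n$, because
\[
n\int\frac{(f_{j,i}-f_{j,0})^2}{2p_1}
\le(1+o(1))\frac{(1-\epsilon)^2\rho^2\log n}{2p_1(x_0)}
=(1+o(1))(1-\epsilon)^2\log N .
\]

Next we bound the difference quotient of $\nabla^\ell q_\theta$ at a pair of
points. If neither lies in $\bigcup_jB_j$, it is at most $[p_1]_s$. Suppose
that one lies in $B_j$. If the other lies in $B(x_0,r_0)$, then $p_1$
contributes nothing. The quotient is then at most $\max_i[w_i]_s$ when the
other point lies in no $B_{j'}$ with $j'\ne j$, and at most
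$Ch^\alpha/(h\log n)^\alpha$ when it does. If the other point lies outside
$B(x_0,r_0)$, the quotient is at most $[p_1]_s+Ch^\alpha$. So $[q_\theta]_s$
is at most a constant smaller than $A$. Hence, for large $n$ and all
$\theta$, we have $p_\theta\in\cP$, $\|p_\theta-p_0\|_\infty<\delta$ and
$R(p_\theta)=R(q_\theta)$.

\emph{Step 4: separation.} We verify (ii) with
$r=(1-\epsilon)^2\kappa_0\psi$. Fix $F$ and $j$, and let $x$ be a point of
$F$ nearest to $x_j$. By Theorem~\ref{thm:stab}, every $R(q_\theta)$ has a
point within $C_3\psi$ of $x_j$. So if $|x-x_j|>(C_3+\kappa_0)\psi$, any $i$
will do. Otherwise, by the definition of $r_*$, there is $i\ge1$ with
\[
\bigl|\Pi_{x_j}(x-x_j)-\psi\,T\nabla^2w_i(0)\bigr|\ge r_*\psi ,
\]
where $\Pi_{x_j}$ is computed from $p_1$. Let $\theta_j=i$, and suppose that
$y\in R(q_\theta)$ has $|y-x|\le\kappa_0\psi$. Apply
Lemma~\ref{lem:linear}(1) with $p=q=p_1$ and $\tilde q=q_\theta$. Since
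$T_{x_j}\to T$ uniformly in $j$, it gives
$\Pi_{x_j}(y-x_j)=\psi T\nabla^2w_i(0)+o(\psi)$. Therefore
$|y-x|\ge(r_*-o(1))\psi\ge r$. Thus $\dist(x,R(q_\theta))\ge r$, and (ii)
holds.

By Lemma~\ref{lem:test}, the lower limit in the theorem is at least
$(1-\epsilon)^2\kappa_0$. Let $\epsilon\to0$.
\end{proof}

\begin{remark}
In codimension one, two alternatives at each site suffice. In general, let
$\omega_0(T)$ be the supremum in \eqref{eq:omega} over families $\{w,-w\}$.
Jung's theorem gives
$\omega_0(T_x)\le\omega(T_x)\le\sqrt{2k/(k+1)}\,\omega_0(T_x)$. Allowing
larger families is what makes the two bounds in Theorem~\ref{thm:sharp} match
for every $k$.
\end{remark}

\section{Conclusion}

The minimax rate for density ridges is $h_n^{s-1}+\tau h_n^{s-2}$ for all
$s\ge3$, and adaptation to the smoothness and the slope does not change it.
For $s>3$ the local minimax risk is $(\kappa(p)+o(1))\psi_n$. The ambient
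dimension determines the exponent. The dimension of the ridge appears only in
the constant.

Some questions remain. We have the rate but not the constant when $s=3$,
where the displacement is as large as the bandwidth and
Lemma~\ref{lem:linear} does not apply. The same is true for ridges of zero
slope, where $\kappa(p)=0$ and the risk is of smaller order. The norm
$\omega$ is given by a variational problem, for which we have no closed form.
Finally, like condition (A1) of GPVW, our assumptions exclude ridges with
endpoints.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Write $\nabla^\ell(\chi f)=\chi\nabla^\ell f+E$. Every term of $E$ contains a
derivative of $\chi$. So $E$ is $C^1$, vanishes on $B(0,r)$, and satisfies
$|E(x)|\le C\delta M|x|^\alpha$ and
$|\nabla E(x)|\le C\delta M|x|^{\alpha-1}$. Let $|x|\le|y|$. Use the gradient
bound if $|x-y|\le|y|/2$, and the bound on $|E|$ otherwise. In both cases
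$|E(x)-E(y)|\le C\delta M|x-y|^\alpha$. Next,
\[
|\chi(y)\nabla^\ell f(y)-\chi(x)\nabla^\ell f(x)|
\le[f]_s|x-y|^\alpha+|\chi(y)-\chi(x)|\,|\nabla^\ell f(x)| .
\]
Put $t=\max\{|x|,r\}$, so that $|\nabla^\ell f(x)|\le(M+[f]_s)t^\alpha$. If
$|y|\le t$, then $\chi(y)=\chi(x)$. Otherwise
$|\chi(y)-\chi(x)|\le\delta\log(|y|/t)$, and
\[
t^\alpha\log(|y|/t)\le\frac{|y|^\alpha-t^\alpha}{\alpha}
\le\frac{|x-y|^\alpha}{\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
Suppose that $\Omega_{m_n}(T_n,\rho_n)>a$ along a subsequence. We show that
$\Omega(T,\rho)\ge a$. By Helly's theorem there are blocks $\cQ_n$, functions
$y_n\in L^2$ and functions $w_{n,1},\ldots,w_{n,D+1}$ such that, with
$\Av_n=\Av_{\cQ_n}$,
\[
[w_{n,i}]_s\le A,\qquad\|\Av_nw_{n,i}-y_n\|_{L^2}\le\rho_n,\qquad
\rad\{T_n\nabla^2w_{n,i}(0)\}_i>a .
\]
Subtracting a polynomial $P$ of degree at most $\ell$ from every $w_{n,i}$,
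and $\Av_nP$ from $y_n$, preserves all three properties. So we may assume
that the Taylor polynomial of degree $\ell$ of $w_{n,1}$ at the origin is
zero.

Let $P_{n,i}$ be the corresponding polynomial of $w_{n,i}$. The difference
$w_{n,i}-w_{n,1}-P_{n,i}$ is bounded by $C|x|^s$, and
$\|\Av_n(w_{n,i}-w_{n,1})\|_{L^2}\le2\rho_n$. Hence $\Av_nP_{n,i}$ is bounded
in $L^2(B(0,1))$. In that norm, $\|P-\Av_nP\|\le C\|P\|/m_n$ for all
polynomials of degree at most $\ell$. So the $P_{n,i}$ are bounded. By the
Arzel\`a--Ascoli theorem, along a further subsequence $w_{n,i}\to w_i$
locally uniformly, together with the derivatives up to order $\ell$. The
limits have $[w_i]_s\le A$ and $\rad\{T\nabla^2w_i(0)\}_i\ge a$.

The functions $z_n=y_n-\Av_nw_{n,1}$ are bounded in $L^2$, so we may assume
that they converge weakly to some $z$. The functions
$\Av_n(w_{n,i}-w_{n,1})$ are bounded in $L^2$ and converge locally uniformly
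to $w_i-w_1$, because the blocks exhaust $\R^D$ and their mesh tends to zero.
So they also converge weakly. Weak lower semicontinuity of the norm gives
$\|w_i-w_1-z\|_{L^2}\le\rho$ for every $i$. The family $w_1,\ldots,w_{D+1}$
is therefore admissible for $\Omega(T,\rho)$, with $w_0=w_1+z$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Chen, Y.-C., Genovese, C.~R. and Wasserman, L. (2015). Asymptotic
theory for density ridges. \emph{Ann. Statist.} \textbf{43} 1896--1928.
\item Donoho, D.~L. (1994). Asymptotic minimax risk for sup-norm loss:
Solution via optimal recovery. \emph{Probab. Theory Related Fields}
\textbf{99} 145--170.
\item Genovese, C.~R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L.
(2014). Nonparametric ridge estimation. \emph{Ann. Statist.} \textbf{42}
1511--1545.
\item Graves, L.~M. (1950). Some mapping theorems. \emph{Duke Math. J.}
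\textbf{17} 111--114.
\item Hirsch, M.~W. (1976). \emph{Differential Topology}. Springer, New York.
\item Kato, T. (1966). \emph{Perturbation Theory for Linear Operators}.
Springer, New York.
\item Korostelev, A.~P. (1993). An asymptotically minimax regression
estimator in the uniform norm up to exact constant. \emph{Theory Probab.
Appl.} \textbf{38} 737--743.
\item Korostelev, A. and Nussbaum, M. (1999). The asymptotic minimax constant
for sup-norm loss in nonparametric density estimation. \emph{Bernoulli}
\textbf{5} 1099--1118.
\item Lepski, O.~V. (1991). Asymptotically minimax adaptive estimation I.
\emph{Theory Probab. Appl.} \textbf{36} 682--697.
\item Li, R. and Yao, Z. (2026). Curvature-driven manifold fitting under
unbounded isotropic noise. arXiv:2601.10133.
\item Li, W. and Ghosal, S. (2020). Posterior contraction and credible sets
for filaments of regression functions. \emph{Electron. J. Stat.} \textbf{14}.
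arXiv:1803.03898.
\item \emph{Manifold fitting by log-density ridges under Gaussian noise}
(2026). Preprint, arXiv:2612.35270.
\item Micchelli, C.~A. and Rivlin, T.~J. (1977). A survey of optimal
recovery. In \emph{Optimal Estimation in Approximation Theory} 1--54. Plenum,
New York.
\item Ozertem, U. and Erdogmus, D. (2011). Locally defined principal curves
and surfaces. \emph{J. Mach. Learn. Res.} \textbf{12} 1249--1286.
\item Qiao, W. (2023). Confidence regions for filamentary structures.
arXiv:2311.17831.
\item Qiao, W. (2026). Stable density ridges: Consistency and convergence of
subspace constrained mean shift. arXiv:2608.05112.
\item Qiao, W. and Polonik, W. (2016). Theoretical analysis of nonparametric
filament estimation. \emph{Ann. Statist.} \textbf{44} 1269--1297.
\item Qiao, W. and Polonik, W. (2025). Algorithms for ridge estimation with
convergence guarantees. \emph{J. Mach. Learn. Res.} \textbf{26} 1--50.
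\item Singh, A., Scott, C. and Nowak, R. (2009). Adaptive Hausdorff
estimation of density level sets. \emph{Ann. Statist.} \textbf{37}
2760--2782.
\end{list}}

\end{document}
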